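\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[textwidth=160mm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\oper}{\mathscr}
\newcommand{\on}{\mathrm}
\newcommand{\Emb}{\on{Emb}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\oMor}{\oper{M}or}
\newcommand{\oModCat}{\oper{M}od\oper{C}at}
\newcommand{\oCob}{f\widehat{\oper{C}ob}_d}
\newcommand{\un}{\mathbb{I}}
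\newcommand{\J}{\mathbb{J}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\undtil}[1]{\underline{\widetilde{#1}}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Cuts, modules and topological field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Horel's theorem that framed bordisms act coherently, by Quillen functors, on the categories of modules over an $\oper{E}_d$-algebra. We deduce the gluing formula from the fact that a finite configuration misses one of an infinite sequence of parallel hypersurfaces. The rest is a computation with cells. The proof uses no factorization homology, applies to non-compact manifolds, and is valid for a general class of symmetric monoidal model categories.
\end{abstract}

\maketitle

\tableofcontents

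\section*{Introduction}

A bimodule can be read as a functor between categories of modules, and a relative tensor product as a composite of such functors. One obtains a topological field theory by attaching bimodules to bordisms in such a way that gluing becomes a tensor product. Horel does this for $\oper{E}_d$-algebras in \cite{Hor}. A framed $(d-1)$-manifold $S$ determines an associative algebra $\und{S}$ in right $\oper{E}_d$-modules, and through it a model category $\und{S}\Mod_A$ for each cofibrant $\oper{E}_d$-algebra $A$. A bordism determines a bimodule, and the bimodules weakly equivalent to these form an operad $\oCob$. The main theorem \cite[\S 6.3]{Hor} extends $S\mapsto\und{S}\Mod_A$ to a map from $\oCob$ to the operad of model categories, which in turn maps to the operad of $\infty$-categories. We give a new proof of all of this (see \ref{main}).

Our main simplification concerns gluing (see \ref{gluing}). The formula to be proved compares a bar construction of right modules with the right module of the glued manifold. It can be checked one arity at a time, so the action of $\oper{E}_d$ can be ignored. We fix one embedding $s$ of a collar into itself which shortens it. The ends of the images of $s,s^2,s^3,\ldots$ are parallel hypersurfaces, which we call cuts. Configurations avoiding a given cut form an open set, and these open sets cover the configuration space. The diagram of their intersections is, up to equivalence, the part of the bar construction in which the collars of the cylinder are embedded by powers of $s$. The formula follows at once.

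On the algebraic side, we only ask bimodules to be cofibrant over their output algebra. The Quillen conditions then reduce to a statement about a single cell (see \ref{quillen}). This also proves Horel's theorem on the Morita operad of an arbitrary operad (see \ref{morita}). The passage to $\infty$-categories is made with a product-preserving fibrant replacement (see \ref{css}).

As in \cite[\S 1.1]{Hor}, a map out of a Morita operad means a strict map out of a weakly equivalent operad of trees. Our trees carry a small additional decoration. It takes care of bordisms with empty source when the unit is not cofibrant, as happens in the positive model structures on spectra.

\subsection*{Related work}

The objects studied here and the statements of \ref{morita} and \ref{main} are due to Horel, and so is the strictification by trees. His proof of gluing first develops factorization homology for manifolds with boundary and expresses it as a homotopy colimit over posets of disks. Ayala and Francis \cite{AF} prove the corresponding excision property through a pushforward formula for factorization homology. Neither theory is needed here.

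Resolving a configuration space by cuts is an idea that goes back to Segal \cite{Seg73}, and indexing a bar construction by increasing sequences of integers comes from \cite{Seg68}. The closest earlier work is that of Krannich and Kupers \cite[\S 3]{KK}. They construct a functor from a double $\infty$-category of bordisms to a Morita category of presheaves on disks, and they also treat gluing by inserting walls. That functor is defined on the geometric bordism category, which goes beyond the theorem proved here. A related argument for configuration spaces is sketched in \cite{CIW}. What we add is the choice of the cuts as the orbit of a single element $s$. With this choice, the \v{C}ech diagram of one open cover sits strictly inside the bar construction, and there is no space of walls to analyze.

The use of right modules as functors on algebras is due to Fresse \cite{Fre}. Versions of \ref{pseudo} appear in \cite[Chapter 15]{Fre} and \cite{Per}. We include a proof, based on the filtration of Elmendorf and Mandell \cite{EM}. Pseudo-cofibrations are a relative form of the semicofibrant objects of \cite{LM}.

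\subsection*{Conventions}

\begin{itemize}
\item Topological spaces are identified with their singular complexes, and categories of operations with their nerves. Operads are symmetric and may have many objects. We enlarge the universe when necessary.
\item We write $f\pp g$ for the pushout-product, and $f\pp_G g$ for its orbits under a group $G$. A relative cell complex is a transfinite composite of pushouts of the maps named as its cells.
\item $(\cat{C},\otimes,\un)$ is a combinatorial, simplicial, closed symmetric monoidal model category, whose tensoring over spaces is given by a symmetric monoidal functor $K\mapsto K\otimes\un$. We fix a cofibrant replacement $\J\to\un$ and require, as in \cite{Hor}, that $\J\otimes Z\to Z$ be a weak equivalence for all $Z$.
\item The case treated in \cite{Hor} is that of modules over a commutative symmetric ring spectrum $E$ with the positive stable model structure. Both the projective and the flat version \cite{Shi} are allowed. We refer to the latter as \emph{the flat case}. Spaces and simplicial modules are further examples.
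\item An algebra over an operad is cofibrant if it is a retract of a cell complex whose cells are free on generating cofibrations of $\cat{C}$.
\end{itemize}

\section{The Morita operad}

\subsection{Bimodules}

Let $\oper{O}$ be a one-object operad in spaces and let $\cat{V}$ be the category of right $\oper{O}$-modules. Its tensor product is that of symmetric sequences,
\[(X\otimes Y)(I)=\coprod_{I=I'\sqcup I''}X(I')\times Y(I'').\]
We use the injective model structure, whose cofibrations and weak equivalences are defined aritywise. Every object is cofibrant, and the formula shows that the pushout-product axiom holds. Modules and bimodules over associative algebras in $\cat{V}$ therefore have transferred model structures \cite[Theorem 4.1]{SS}. The small object argument gives the following fact.
\begin{itemize}
\item[$(*)$] A (trivial) cofibration $X\to X'$ of left $Q$-modules is a retract of a relative cell complex with cells $Q\otimes k$, where $k$ is a (trivial) cofibration of $\cat{V}$ whose target maps to $X'$.
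\end{itemize}

\begin{defi}
An object $X$ of $\cat{V}$ is \emph{$\Sigma$-free} if $\Sigma_n$ acts freely on $X(n)$ for all $n$. A $Q$-$P$-bimodule is \emph{left cofibrant} if it is cofibrant as a left $Q$-module.
\end{defi}

Being $\Sigma$-free passes to tensor products, and from $X$ to any object that maps to $X$. We write $\on{B}(X,Q,Y)$ for the diagonal of the bar construction $[p]\mapsto X\otimes Q^{\otimes p}\otimes Y$. It preserves weak equivalences in each variable.

\begin{prop}\label{bimodules}
\begin{enumerate}
\item A (trivial) cofibration of $Q$-$P$-bimodules is a (trivial) cofibration of left $Q$-modules.
\item Left cofibrant bimodules are closed under external and relative tensor products. So are those that are also $\Sigma$-free.
\item If $Y$ is left cofibrant, then $\on{B}(X,Q,Y)\to X\otimes_QY$ is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A generating map $Q\otimes k\otimes P$ is the free map of left modules on $k\otimes P$.

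(2) By $(*)$, $X\otimes_QY$ is a retract of a complex with cells $X\otimes k$. These are cofibrations of left modules when $X$ is left cofibrant. They are monomorphisms between $\Sigma$-free objects when $X$ and $Y$ are $\Sigma$-free. For external products, use $(Q\otimes k)\pp(Q'\otimes k')=(Q\otimes Q')\otimes(k\pp k')$.

(3) When $Y$ is free there is an extra degeneracy. Both sides preserve colimits in $Y$ and send each cell $Q\otimes k$ to a monomorphism, so the claim extends to cell complexes and their retracts.
\end{proof}

Let $\cat{B}(\{P_i\};Q)$ be the category of left cofibrant $Q$-$(\bigotimes_iP_i)$-bimodules and weak equivalences. By \ref{bimodules}, the formula $X\otimes_{\bigotimes_jQ_j}(\bigotimes_jY_j)$ defines composition functors between these categories. The identity bimodules are left cofibrant.

\begin{rem}
In \cite{Hor} the bimodules are required to be cofibrant. Those form a subcategory of $\cat{B}(\{P_i\};Q)$ by \ref{bimodules}(1). Cofibrant replacement is a homotopy inverse to the inclusion, so the spaces of operations are the same.
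\end{rem}

\subsection{Trees}

\begin{cons}\label{trees}
The objects of the \emph{Morita operad} $\oMor(\oper{O})$ are the associative algebras in $\cat{V}$. An operation is a planar rooted tree $t$ with numbered leaves. Its edges are labeled by algebras, and each vertex $v$ is labeled by an object $X_v$ of the corresponding category $\cat{B}$. Let $|t|$ be the quotient of $\bigotimes_vX_v$ which balances the two actions along each inner edge. For the tree consisting of one edge labeled $P$, put $|t|=P$. A morphism $t\to t'$ is a weak equivalence of bimodules $|t|\to|t'|$.

Operations are composed by grafting. Morphisms are composed by means of the canonical isomorphisms
\[\textstyle |t\circ(t_j)_j|\cong|t|\otimes_{\bigotimes_jQ_j}\big(\bigotimes_j|t_j|\big).\]
These are associative, unital and equivariant. Indeed, every iterated relative tensor product is a quotient of the plain one, on which the identities in question are the axioms of $\cat{V}$ and of the actions. We obtain a strict operad in categories. The functor $t\mapsto|t|$ is an equivalence from each category of operations to $\cat{B}(\{P_i\};Q)$.

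Allowing only $\Sigma$-free labels gives a suboperad $\oMor(\oper{O},\Sigma)$.
\end{cons}

\begin{cons}\label{weights}
Let $\oper{N}$ be an operad of trees as above, with labels in a class containing the identities and closed under composition. We define $\oper{N}^+$ by giving each vertex $v$ a \emph{weight} $k_v\geq0$, with $k_v\geq1$ if $v$ has no inputs. Put $K(t)=\coprod_v\{1,\ldots,k_v\}$. A morphism $t\to t'$ now consists of a weak equivalence $|t|\to|t'|$ and an injection $K(t')\to K(t)$. Grafting takes the disjoint union of the injections.
\end{cons}

\begin{prop}\label{forget}
Forgetting the weights is a weak equivalence $\oper{N}^+\to\oper{N}$.
\end{prop}

\begin{proof}
The map is the identity on objects. On operations it is, up to equivalence of categories, a projection with fiber $\cat{I}\op$. Here $\cat{I}$ is the category of finite sets and injections, restricted to non-empty sets when there are no inputs. In both cases the natural maps $K\to K\sqcup\{*\}\leftarrow\{*\}$ contract $\cat{I}$.
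\end{proof}

\section{Modules over an $\oper{O}$-algebra}

Throughout this section, $A$ is a cofibrant $\oper{O}$-algebra in $\cat{C}$.

\subsection{The categories of modules}

For $X$ in $\cat{V}$, put $F(X)=X\circ_{\oper{O}}A$. A map out of $F(X)$ is a family of equivariant maps out of the objects $X(n)\otimes A^{\otimes n}$ which balances the actions of $\oper{O}$. The simplicial functor $F$ preserves colimits and sends the representable module $\oper{O}^{\otimes n}$ to $A^{\otimes n}$. Since both tensor products preserve colimits, it follows that $F$ is strong symmetric monoidal \cite{Fre}.

Let $P$ be an associative algebra in $\cat{V}$. A \emph{$P$-shaped $A$-module} is an object $M$ with equivariant, balanced maps $P(n)\otimes A^{\otimes n}\otimes M\to M$ which are associative and unital. By the previous paragraph, this is the same as a left $F(P)$-module. We denote the category of these by $P\Mod_A$. For the same reason, if $X$ is a right $P$-module, the operadic coend of $X$ with the pair $(A,M)$ is $F(X)\otimes_{F(P)}M$.

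\begin{defi}
A map $f$ of $\cat{C}$ is a \emph{pseudo-cofibration} if $f\pp-$ preserves cofibrations and trivial cofibrations. It is a \emph{trivial pseudo-cofibration} if $f\pp-$ sends all cofibrations to trivial cofibrations.
\end{defi}

Both classes are closed under pushouts, transfinite composites and retracts.

\begin{prop}\label{pseudo}
Let $f:X\to X'$ be a (trivial) cofibration of $\cat{V}$. If $X'$ is $\Sigma$-free, or if we are in the flat case, then $F(f)$ is a (trivial) pseudo-cofibration.
\end{prop}

\begin{proof}
By \ref{cells}, it suffices to treat the maps $f(n)\pp_Gu$, where $u$ is a pushout-product of $n$ generating cofibrations and $G\subset\Sigma_n$ permutes equal factors.

Suppose that $X'$ is $\Sigma$-free. Then $f(n)$ is a (trivial) projective cofibration of $G$-spaces. We may therefore replace it by $G\times j$, with $j$ a (trivial) cofibration of spaces. Now $(G\times j)\pp_Gu=j\pp u$, and the claim follows from the simplicial and pushout-product axioms.

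In the flat case, the generating cofibrations are free maps of $E$-modules on monomorphisms of pointed symmetric sequences that are trivial in level $0$. Hence $u=E\otimes j$, where $G$ acts freely on the target of $j$ away from the base point. It follows that $f(n)_+\pp_Gj$ is a monomorphism, and a level equivalence if $f$ is a weak equivalence. So $f(n)\pp_Gu$ is a (trivial) cofibration of the absolute flat model structure. That structure is monoidal, and the positive flat cofibrations are those of its cofibrations that are isomorphisms in level $0$ \cite{Shi}. The claim follows.
\end{proof}

In particular, if $P$ is $\Sigma$-free or we are in the flat case, then $F(P)\otimes-$ preserves trivial cofibrations. So $P\Mod_A$ has a model structure with the fibrations and weak equivalences of $\cat{C}$. It is generated by the maps $F(P)\otimes h$, with $h$ a generating (trivial) cofibration of $\cat{C}$.

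\subsection{Operations on modules}

We recall the operad $\oModCat$. Its objects are the model categories with functorial factorizations. An operation with $n\geq1$ inputs is a \emph{left Quillen $n$-functor}. This is a functor which is a left adjoint in each variable, and whose corner map on $n$ cofibrations is a cofibration, trivial if one of them is. An operation with no inputs is a cofibrant object. The morphisms between operations are the natural weak equivalences between their restrictions to cofibrant objects.

Let $P=P_1\otimes\cdots\otimes P_n$, let $X$ be a $Q$-$P$-bimodule and let $K$ be a finite set. Define
\[\Phi_{X,K}:\prod_iP_i\Mod_A\to Q\Mod_A,\qquad (M_i)\mapsto \J^{\otimes K}\otimes F(X)\otimes_{F(P)}(M_1\otimes\cdots\otimes M_n).\]
This is covariant in $X$. It is contravariant for injections of $K$, through the map $\J\to\un$.

\begin{prop}\label{quillen}
Assume that the algebras and bimodules are $\Sigma$-free, or that we are in the flat case. If $X$ is left cofibrant and $n+|K|\geq1$, then $\Phi_{X,K}$ is an operation of $\oModCat$. Weak equivalences between such $X$ and injections between such $K$ induce natural weak equivalences.
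\end{prop}

\begin{proof}
Let $f:X\to X'$ be a map of bimodules which is a cofibration of left $Q$-modules, and let $g_i$ be a cofibration of $P_i\Mod_A$ for each $i$. We claim that the corner map of $\Phi$ on $f,g_1,\ldots,g_n$ is a cofibration, which is trivial if one of these maps is.

We may take $g_i=F(P_i)\otimes h_i$. The corner map is then $F(f)\pp h$, where $h$ is the pushout-product of the $h_i$ and of $|K|$ copies of $\varnothing\to\J$. There is at least one factor, so $h$ is a cofibration. The right action has disappeared, so by $(*)$ we may take $f=Q\otimes k$, where the target of $k$ is $\Sigma$-free if $X'$ is. The corner map becomes $F(Q)\otimes(F(k)\pp h)$, and \ref{pseudo} proves the claim.

The functor $\Phi_{X,K}$ is a left adjoint in each variable because $\cat{C}$ is closed. Taking $f=(\varnothing\to X)$ thus gives the first assertion. Taking $g_i=(\varnothing\to M_i)$ shows that a trivial $f$ induces a natural weak equivalence.

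For a general weak equivalence $X\to X'$, we use Ken Brown's argument. Factor $X\sqcup X'\to X'$ as a cofibration of bimodules $X\sqcup X'\to Z$ followed by a trivial fibration. Then $Z$ is $\Sigma$-free if $X'$ is, and the maps from $X$ and $X'$ to $Z$ are trivial cofibrations of left modules by \ref{bimodules}(1). We conclude by two-out-of-three. The assertion about $K$ is our assumption on $\J$.
\end{proof}

\begin{theo}\label{morita}
The assignment $P\mapsto P\Mod_A$ extends to a map of operads $\oMor(\oper{O},\Sigma)^+\to\oModCat$. In the flat case, it extends to a map $\oMor(\oper{O})^+\to\oModCat$.
\end{theo}

\begin{proof}
Send a vertex $v$ to $\Phi_{X_v,\{1,\ldots,k_v\}}$, and a tree $t$ to the composite $\Phi_t$ of the functors at its vertices. This respects grafting strictly. Since $F$ preserves tensor products and colimits, both $\Phi_t(M_i)$ and $\Phi_{|t|,K(t)}(M_i)$ are the quotient of
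\[\textstyle\J^{\otimes K(t)}\otimes\bigotimes_vF(X_v)\otimes\bigotimes_iM_i\]
which balances the actions along the inner edges and the leaves. This gives an isomorphism $\Phi_t\cong\Phi_{|t|,K(t)}$. Through it, \ref{quillen} defines the map on morphisms of trees. These isomorphisms are compatible with grafting, since all of them are induced by the identity of the displayed object. Compatibility with the grafting of morphisms then follows from the naturality in $X$ and $Y$ of
\[F(X\otimes_QY)\otimes_{F(P)}M\cong F(X)\otimes_{F(Q)}\big(F(Y)\otimes_{F(P)}M\big).\qedhere\]
\end{proof}

\subsection{Complete Segal spaces}

Let $\oper{CSS}$ be the operad of Reedy fibrant complete Segal spaces, with spaces of operations $\Map(\prod_iY_i,Y)$. The classification diagram of a category with weak equivalences has in degree $n$ the nerve of the category of weak equivalences between chains of $n$ arrows. For a model category, any Reedy fibrant replacement of this diagram is a complete Segal space. This is a theorem of Rezk, Bergner and Barwick--Kan; see \cite{LMG}.

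\begin{prop}\label{css}
There is a map of operads $\oModCat\to\oper{CSS}$ sending a model category to the complete Segal space that it presents.
\end{prop}

\begin{proof}
Let $N\cat{X}$ be the classification diagram of the cofibrant objects of $\cat{X}$. Cofibrant replacement shows that it is levelwise equivalent to that of $\cat{X}$. An operation of $\oModCat$ preserves cofibrant objects and weak equivalences between them. So a chain of $q$ morphisms between operations gives a map $\Delta^q\times\prod_iN\cat{X}_i\to N\cat{X}$. This makes $N$ a map to the operad of all simplicial spaces.

For a simplicial space $Y$, form the Bousfield--Kan homotopy limits
\[(RY)_n=\holim_{([m]\to[n])\in(\Delta/[n])\op}\on{Ex}^\infty Y_m.\]
The indexing category has an initial object, so the natural map $Y\to RY$ is a levelwise equivalence. The matching maps of $RY$ are the restrictions to the subcategories of non-surjective maps, hence are Kan fibrations. The functor $R$ preserves finite products, and it is simplicial through the maps $\Delta^q\times RY\to R\Delta^q\times RY\cong R(\Delta^q\times Y)$. Thus $RN$ is the required map.
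\end{proof}

\section{The field theory of an $\oper{E}_d$-algebra}

\subsection{The bimodule of a bordism}

We recall the objects of \cite[\S\S 4, 6]{Hor}. Embedding spaces carry the weak $C^1$-topology. The derivative of an embedding $e:M\to N$ of framed $d$-manifolds is a map $M\to\GL(d)$. The space $\Emb_f(M,N)$ of framed embeddings is the homotopy fiber of the derivative over the constant map $1$. As an explicit model, we take the pairs $(e,\gamma)$ with $\gamma$ a homotopy from $1$ to the derivative of $e$. Composition is given by $(e',\gamma')(e,\gamma)=(e'e,(\gamma'\circ e)\cdot\gamma)$. We put $D=\mathbb{R}^d$ and $\oper{E}_d(n)=\Emb_f(D^{\sqcup n},D)$, and from now on $\oper{O}=\oper{E}_d$.

Fix $0<\epsilon<1$. The letters $S$ and $T$ denote $(d-1)$-manifolds without boundary, possibly non-compact, each with a trivialization of the sum of its tangent bundle and a trivial line bundle. An \emph{$S$-manifold} is a framed $d$-manifold $M$ with a framing-preserving collar $S\times[0,\epsilon]\subset M$ such that $\partial M=S\times\{0\}$. Collars are always closed subsets, so that glued manifolds are Hausdorff. We write $M^\circ$ for the complement of the collar. Define a right $\oper{E}_d$-module by
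\[\und{M}(n)=\Emb_f^S\big(S\times[0,1)\sqcup D^{\sqcup n},M\big),\]
where the superscript means that $e$ is the identity and $\gamma$ is constant on $S\times[0,\epsilon]$. We call the restriction to $S\times[0,1)$ the \emph{collar component}.

For $M=S\times[0,1)$, we denote this module by $\und{S}$. Precomposing the collar component with an element of $\und{S}$ makes $\und{S}$ an associative algebra, and every $\und{M}$ a right $\und{S}$-module. Since disks are connected, $\und{M\sqcup M'}\cong\und{M}\otimes\und{M'}$, compatibly with these structures.

Let $\Conf(N)$ be the symmetric sequence of ordered configuration spaces of $N$. It also takes disjoint unions to tensor products. By \ref{centers}, recording the centers of the disks is a weak equivalence of symmetric sequences
\begin{equation}\label{conf}
\und{M}\longrightarrow\Conf(M^\circ).
\end{equation}

A \emph{bordism} from $S$ to $T$ is a framed $d$-manifold $W$ with framing-preserving collars $S\times[0,\epsilon]$ and $T\times[0,\epsilon]$ such that $\partial W=S\times\{0\}\sqcup T\times\{\epsilon\}$. If $M$ is a $T$-manifold or a bordism out of $T$, let $M\circ W$ be the union of $M$ and $W$ along $T\times[0,\epsilon]$. Put $\widetilde{W}=(T\times[0,1))\circ W$.

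\begin{cons}
Let $M$ be a $T$-manifold. An element of $\und{M}(n)$ extends by the identity of $W$ to a framed embedding $\widetilde{W}\sqcup D^{\sqcup n}\to M\circ W$. Composing with it defines a map
\[\und{M}\otimes\undtil{W}\to\und{M\circ W}.\]
For $M=T\times[0,1)$, this makes $\undtil{W}$ a $\und{T}$-$\und{S}$-bimodule. In general, associativity of composition shows that the map is $\und{T}$-balanced and $\und{S}$-linear. For $M=\widetilde{W'}$, it is a map of bimodules to $\undtil{W'\circ W}$.
\end{cons}

\subsection{Gluing}

We use two standard facts about homotopy colimits. First, if $\{U_i\}$ is an open cover of a topological space $U$, then the map $\hocolim_I\bigcap_{i\in I}U_i\to U$ is a weak equivalence, where $I$ runs over the non-empty finite sets of indices \cite[Proposition 3.2]{DI}. Second, restriction along a homotopy cofinal functor does not change a homotopy colimit \cite[Theorem 19.6.7]{Hir}.

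\begin{theo}\label{gluing}
Let $W$ be a bordism from $S$ to $T$, let $M$ be a $T$-manifold and let $V=M\circ W$. Then the map
\[\on{B}(\und{M},\und{T},\undtil{W})\to\und{V}\]
is a weak equivalence.
\end{theo}

\begin{proof}
We work with the underlying symmetric sequences. Put $B_p=\und{M}\otimes\und{T}^{\otimes p}\otimes\undtil{W}$.

(1) \emph{The cuts.} By the collar neighborhood theorem, the collar of $M$ extends to a closed embedding $c:T\times[0,1]\to M$. Choose an embedding $\sigma:[0,1]\to[0,1)$ fixing $[0,\epsilon]$, and let $s=\on{id}_T\times\sigma$. Since $T\times[0,1)$ deformation retracts onto $T\times[0,\epsilon]$, we can lift $c$ and $s$ to points of $\und{M}(0)$ and $\und{T}(0)$.

The numbers $a_i=\sigma^i(1)$ decrease strictly. So the cuts
\[H_i=c(T\times\{a_i\}),\qquad i\geq1,\]
are pairwise disjoint closed subsets of $V^\circ$. Let $U_i\subset\Conf(V^\circ)$ consist of the configurations that miss $H_i$. A configuration of $n$ points meets at most $n$ cuts, so the $U_i$ form an open cover in each arity.

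(2) \emph{A diagram inside the bar construction.} For $i\geq1$, let $\und{M}_i\subset\und{M}$ consist of the framed embeddings with collar component $cs^i$. Let $\und{T}_i\subset\und{T}$ consist of those with collar component $s^i$. These are the framed embeddings of disks into
\[M\setminus c(T\times[0,a_i])\qquad\text{and}\qquad T\times(a_i,1)\]
respectively. The inclusions of these manifolds into $M^\circ$ and $T\times(\epsilon,1)$ are isotopy equivalences, as one sees by sliding along the collar. By \eqref{conf}, applied with and without boundary, $\und{M}_i\to\und{M}$ and $\und{T}_i\to\und{T}$ are weak equivalences.

Let $\cat{P}$ be the poset of non-empty finite sets of positive integers. For $I=\{i_0<\cdots<i_p\}$ in $\cat{P}$, put
\[Y_I=\und{M}_{i_0}\otimes\und{T}_{i_1-i_0}\otimes\cdots\otimes\und{T}_{i_p-i_{p-1}}\otimes\undtil{W}\ \subset\ B_p.\]
This inclusion is a weak equivalence. Exponents add under composition, so the $j$-th face map of $B_\bullet$ sends $Y_I$ to $Y_{I\setminus\{i_j\}}$. Thus $Y$ is a functor on $\cat{P}\op$. It comes with a natural weak equivalence to $B_\bullet\circ q\op$, where $q:\cat{P}\to\Delta$ sends $I$ to the ordered set $I$.

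(3) \emph{Comparison with the cover.} The cuts indexed by $I$ divide $V^\circ$ into $p+2$ open pieces. The map $Y_I\to\und{V}$ sends the disks of each tensor factor into one of these pieces:
\begin{itemize}
\item those of $\und{M}_{i_0}$ stay in $M\setminus c(T\times[0,a_{i_0}])$;
\item those of $\und{T}_{i_j-i_{j-1}}$ are moved by the diffeomorphism $cs^{i_{j-1}}$ from $T\times(a_{i_j-i_{j-1}},1)$ onto $c(T\times(a_{i_j},a_{i_{j-1}}))$;
\item those of $\undtil{W}$ are moved by the diffeomorphism $\on{id}_W\cup cs^{i_p}$ from $\widetilde{W}^\circ$ onto the remaining piece.
\end{itemize}
Taking centers therefore gives a natural map $Y_I\to\bigcap_{i\in I}U_i$. It is a tensor product of $p+2$ maps of the form \eqref{conf}, so it is a weak equivalence.

(4) \emph{Cofinality.} An object of $q/[p]$ is a set $I\in\cat{P}$ with a monotone map $f:I\to[p]$. Given finitely many objects, choose an integer $N$ larger than all elements of their sets. The maps
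\[(I,f)\longrightarrow(I\cup\{N\},\,f\cup(N\mapsto p))\longleftarrow(\{N\},\,N\mapsto p)\]
show that the inclusion of any finite subposet of $q/[p]$ is null-homotopic. So the non-empty poset $q/[p]$ is contractible, and $q\op$ is homotopy cofinal.

(5) We now have a commutative diagram
\[\xymatrix{
\hocolim_{\cat{P}\op}Y_I\ar[r]^-{\simeq}\ar[d]_{\simeq}&\hocolim_{\Delta\op}B_\bullet\ar[r]&\und{V}\ar[d]^{\simeq}\\
\hocolim_{\cat{P}\op}\bigcap_{i\in I}U_i\ar[rr]^-{\simeq}&&\Conf(V^\circ).
}\]
The top left map is a weak equivalence by (2) and (4), the left map by (3), the bottom map by (1), and the right map by \eqref{conf}. Hence so is the remaining map. Its source is equivalent, over $\und{V}$, to the diagonal of $B_\bullet$.
\end{proof}

\subsection{The operad of bordisms}

\begin{defi}
A $\und{T}$-$(\bigotimes_i\und{S}_i)$-bimodule is \emph{weakly representable} if it is connected by a zig-zag of weak equivalences to $\undtil{W}$ for some bordism $W$ from $\bigsqcup_iS_i$ to $T$.
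\end{defi}

\begin{prop}\label{closed}
The identity bimodule $\und{S}$ is weakly representable. If $X\simeq\undtil{W'}$ and $Y_j\simeq\undtil{W_j}$ are composable left cofibrant bimodules, then their composite is weakly equivalent to the bimodule of $W'\circ\bigsqcup_jW_j$.
\end{prop}

\begin{proof}
The cylinder $S\times[0,\epsilon]$ represents $\und{S}$. Put $W=\bigsqcup_jW_j$, with target $T$, and $Y=\bigotimes_jY_j\simeq\undtil{W}$. By \ref{bimodules} and \ref{gluing}, there are weak equivalences of bimodules
\[X\otimes_{\und{T}}Y\longleftarrow\on{B}(X,\und{T},Y)\simeq\on{B}(\undtil{W'},\und{T},\undtil{W})\longrightarrow\undtil{W'\circ W}.\qedhere\]
\end{proof}

\begin{cons}
We define $\oCob$ as in \ref{trees}, labeling the edges by manifolds $S$ and the vertices by weakly representable left cofibrant bimodules. By \ref{closed}, its category of operations from $\{S_i\}$ to $T$ is equivalent to the full subcategory of $\cat{B}(\{\und{S}_i\};\und{T})$ on the weakly representable objects. It is thus a strict model of the operad of \cite[\S 6.3]{Hor}.
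\end{cons}

\begin{prop}\label{free}
A weakly representable bimodule $X$ is $\Sigma$-free.
\end{prop}

\begin{proof}
Otherwise, a subgroup $G\subset\Sigma_n$ of prime order $\ell$ fixes a simplex of $X(n)$, and hence a vertex. Then $BG$ is a retract of the homotopy orbit space $X(n)_{hG}$. By \eqref{conf}, this space is equivalent to the manifold $\Conf(\widetilde{W}^\circ)(n)/G$, which has dimension $nd$. But $BG$ has non-zero mod $\ell$ homology in every degree.
\end{proof}

For a bordism $W$ from $S=\bigsqcup_iS_i$ to $T$, the functor attached to $W$ in \cite{Hor} is
\[P_W:\prod_i\und{S}_i\Mod_A\to\und{T}\Mod_A,\qquad (M_i)\mapsto F(\undtil{W})\otimes_{F(\und{S})}\textstyle\bigotimes_iM_i.\]
We can now prove Horel's theorem.

\begin{theo}\label{main}
For every cofibrant $\oper{E}_d$-algebra $A$ in $\cat{C}$, there are maps of operads
\[\oCob\xleftarrow{\ \simeq\ }\oCob^{\,+}\longrightarrow\oModCat\longrightarrow\oper{CSS}.\]
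The middle map sends $S$ to $\und{S}\Mod_A$. It sends the operation defined by a bordism $W$ to a left Quillen multi-functor that is naturally weakly equivalent to $P_W$ on cofibrant modules. In particular, $\mathbb{L}P_{W'}\circ\mathbb{L}P_W\simeq\mathbb{L}P_{W'\circ W}$.
\end{theo}

\begin{proof}
The outer maps are those of \ref{forget} and \ref{css}. By \ref{free}, replacing each label $S$ by $\und{S}$ defines a map $\oCob^{\,+}\to\oMor(\oper{E}_d,\Sigma)^+$. We compose it with the map of \ref{morita}.

The operation defined by $W$ is a corolla labeled by a left cofibrant replacement $X\to\undtil{W}$. Its image is $\Phi_{X,K}$. Forget the left action, that is, replace $\und{T}$ by the unit of $\cat{V}$. Then both $X$ and $\undtil{W}$ are left cofibrant, so \ref{quillen} shows that $\Phi_{X,K}\to\Phi_{\undtil{W},K}$ is a weak equivalence on cofibrant modules. The map $\Phi_{\undtil{W},K}\to P_W$ is a weak equivalence by our assumption on $\J$. The last assertion follows from \ref{closed}.
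\end{proof}

\appendix

\section{Collars and configurations}

For a framed manifold $N$ without boundary, taking the value and the derivative at the centers is a weak equivalence
\begin{equation}\label{disks}
\Emb(D^{\sqcup n},N)\to\Conf(N)(n)\times\GL(d)^n.
\end{equation}
This is classical; see for instance \cite[Chapter V]{And}. We add a collar by passing to germs, which can be joined by straight lines.

\begin{prop}\label{centers}
For an $S$-manifold $M$, the map $\und{M}(n)\to\Conf(M^\circ)(n)$ is a weak equivalence.
\end{prop}

\begin{proof}
(1) Put $Z=S\times[0,\epsilon]$. For a smooth function $\delta:S\to(\epsilon,1]$, let $Z_\delta=\{(y,x):0\leq x<\delta(y)\}$. These sets are cofinal among the neighborhoods of $Z$ in $S\times[0,1)$. Let $\mathcal{E}_\delta$ be the singular complex of the space of unframed embeddings $Z_\delta\sqcup D^{\sqcup n}\to M$ that are the identity on $Z$. Each inclusion $Z_{\delta'}\subset Z_\delta$ is an isotopy equivalence relative to $Z$. So the restriction maps are homotopy equivalences, and $\mathcal{E}_1$ is weakly equivalent to the filtered colimit of the $\mathcal{E}_\delta$.

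(2) This colimit is a product $\mathcal{G}\times\mathcal{D}$. A $q$-simplex of $\mathcal{G}$ is the germ along $Z$ of a $\Delta^q$-family of smooth maps to $M$ that are the identity on $Z$. A $q$-simplex of $\mathcal{D}$ is a $\Delta^q$-family of embeddings $D^{\sqcup n}\to M^\circ$ which all miss one neighborhood of $Z$.

Indeed, in a simplex of $\mathcal{E}_\delta$ the images of $Z_\delta$ contain a common neighborhood of $Z$, because $\Delta^q$ is compact. The disks miss this neighborhood. Conversely, a simplex of $\mathcal{G}$ gives a map to $\Delta^q\times M$ which is the inclusion on the closed set $\Delta^q\times Z$. Its derivative in the direction of $M$ is the identity there, so it is a local homeomorphism near that set. As in the tubular neighborhood theorem, it is then injective on some $\Delta^q\times Z_\delta$. Shrinking $\delta$ makes its image disjoint from any given simplex of $\mathcal{D}$.

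(3) Choose a metric on $M$ and an extension of the collar. Moving along short geodesics contracts $\mathcal{G}$ to the germ of this extension. Next, choose an isotopy from the identity of $D$ to an embedding with relatively compact image. Precomposition with it deforms $\Emb(D^{\sqcup n},M^\circ)$ into $\mathcal{D}$ and preserves $\mathcal{D}$. Hence restriction to the disks is a weak equivalence $\mathcal{E}_1\to\Emb(D^{\sqcup n},M^\circ)$.

(4) By definition, $\und{M}(n)$ is the homotopy fiber of the derivative
\[\mathcal{E}_1\to\Map\big((S\times[0,1),Z),(\GL(d),1)\big)\times\Map(D,\GL(d))^n.\]
The first factor of the target is contractible, and the second is equivalent to $\GL(d)^n$. By (3) and \eqref{disks}, this map is equivalent to the projection $\Conf(M^\circ)(n)\times\GL(d)^n\to\GL(d)^n$, whose fiber is $\Conf(M^\circ)(n)$.
\end{proof}

\section{Cells in a relative composition product}

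We write $F_A(X)=X\circ_{\oper{O}}A$, and $\oper{O}(L)$ for the free algebra on $L$. A \emph{basic cell} is a natural transformation of functors $\cat{V}\to\cat{C}$ of the form $X\mapsto X(n)\otimes_Gu$. Here $u=i_1^{\square n_1}\pp\cdots\pp i_r^{\square n_r}$ for generating cofibrations $i_j$, with $n=\sum n_j$ and $G=\prod\Sigma_{n_j}$. For $n=0$, we take $u=(\varnothing\to\un)$.

\begin{prop}\label{cells}
If $A$ is cofibrant, then $F_A$ is a retract of a complex of basic cells. Consequently, for any map $f$ of $\cat{V}$, the map $F_A(f)$ is a retract of a relative cell complex with cells $f(n)\pp_Gu$.
\end{prop}

\begin{proof}
As a functor of $A$, $F_A(X)$ preserves filtered colimits and reflexive coequalizers. Its value on $\oper{O}(L)$ is $\coprod_nX(n)\otimes_{\Sigma_n}L^{\otimes n}$. Let $X[n]$ be the right module $m\mapsto X(n+m)$, with its action of $\Sigma_n$. The natural map
\[\coprod_nF_A(X[n])\otimes_{\Sigma_n}L^{\otimes n}\to F_{A\sqcup\oper{O}(L)}(X)\]
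is an isomorphism for free $A$, by the binomial formula. It is therefore an isomorphism for all $A$, by taking reflexive coequalizers.

Let $A'$ be obtained by attaching a cell $i:K\to L$ to $A$. It is the reflexive coequalizer of $A\sqcup\oper{O}(K\sqcup L)\rightrightarrows A\sqcup\oper{O}(L)$. So $F_{A'}(X)$ is the quotient of the coproduct above which identifies an input from $K$, viewed in $L$, with the same input viewed in $A$. Filtering by $n$ exhibits $F_A(X)\to F_{A'}(X)$, naturally in $X$, as a sequential composite of pushouts of the maps
\[F_A(X[n])\otimes_{\Sigma_n}i^{\square n},\qquad n\geq1.\]
This is the filtration of \cite{EM}, in the form given for right modules in \cite[Proposition 5.20]{Per}.

Suppose that $F_A$ is a complex of basic cells $X(m)\otimes_Gu$. By naturality, each of the displayed maps is then a relative complex with cells $X(n+m)\otimes_{\Sigma_n\times G}(i^{\square n}\pp u)$, and these are again basic. For the initial algebra, $F_A(X)=X(0)\otimes\un$ is a single basic cell. Transfinite induction and passage to retracts prove the first assertion.

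For the second, associate to a natural transformation $\theta:\Psi\to\Psi'$ the corner map of the square formed by $\theta$ and $f$. This operation preserves pushouts, transfinite composites and retracts in $\theta$. It sends $\varnothing\to F_A$ to $F_A(f)$, and a basic cell to $f(n)\pp_Gu$.
\end{proof}

\end{document}
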